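\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\disc}{disc}
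\DeclareMathOperator{\poly}{poly}

\title{A Short Proof that Clusterable Mixtures of Gaussians\\ Can Be Learned Robustly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Hopkins, Kane and Karmalkar showed that a mixture of a constant number of
Gaussians with small pairwise overlap can be learned in polynomial time when an
$\eps$-fraction of the sample is corrupted. We give a short, self-contained proof of their
theorem that does not use the Sum-of-Squares method.

Our clustering algorithm makes two spectral computations on the space of low-degree
polynomials. The first looks for a violation of the Poincar\'e inequality, which either splits
the mixture or exposes outliers. The second finds a subspace of constant dimension that nearly
contains every direction in which some component is thin. A robust form of EM then recovers the
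components to error $O(\eps\log(1/\eps))$, and a bounded test function recovers the weights to
error $O(\eps)$. The overlap need only be below a constant that does not depend on $\eps$.
\end{abstract}

\section{Introduction}

\subsection{Background}

For fixed $k$, a mixture $\sum_{i\le k}w_iG_i$ of Gaussians on $\R^d$ can be learned in
polynomial time from independent samples~\cite{MV10}. The problem is harder when an adversary
may replace an $\eps$-fraction of the samples. Even for one Gaussian, efficient algorithms whose
error is independent of $d$ are fairly recent~\cite{DKK16,LRV16}.

The \emph{overlap} of two distributions $P,Q$ is $1-\TV(P,Q)$. A mixture is \emph{clusterable}
if its components have small pairwise overlap, so that most samples reveal the component they
came from. Diakonikolas, Hopkins, Kane and Karmalkar~\cite{DHKK20} and, independently, Bakshi and
Kothari~\cite{BK20} gave robust polynomial-time algorithms for such mixtures. Both papers
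classify the ways in which two Gaussians can be far apart. They prove in each case that a
Gaussian-looking subset of the data cannot mix the two, translate these proofs into the
Sum-of-Squares (SoS) system, and round a pseudoexpectation. The translation is long and
delicate, so it is natural to ask the following.

\begin{question}
Can the robust learnability of clusterable mixtures be proved directly from linear algebra and
classical inequalities for Gaussians?
\end{question}

\subsection{Our Results and Techniques}

We give such a proof of the main result of~\cite{DHKK20} (Theorem 1.2 there). We write $\alpha$
for the lower bound on the weights, which is called $w_{\min}$ in that paper.

\begin{theorem}[Main Result]\label{thm:main}
For every $\alpha\in(0,1]$ there are $F,f,C>0$ and an algorithm with the following property. Let
$M=\sum_{i\le k}w_iG_i$ be a mixture of Gaussians on $\R^d$ with all $w_i\ge\alpha$ and
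$\TV(G_i,G_j)\ge 1-f$ for $i\ne j$. Let $0<\eps\le f$. Given $\eps$ and an $\eps$-corrupted sample
from $M$ of size $n\ge d^F/\eps^5$, the algorithm runs in time $\poly(n)$. With probability at
least $1-1/n$ it outputs Gaussians $H_1,\dots,H_k$ and weights $u_1,\dots,u_k$ such that, after
relabeling,
\[
\max_i \TV(G_i,H_i)\le C\eps\log(1/\eps)
\qquad\text{and}\qquad
\sum_i|w_i-u_i|\le 8\eps .
\]
\end{theorem}

As in~\cite{DHKK20}, covariances are nonsingular but otherwise arbitrary. We do not improve the
exponent $F$, which comes from iterating a fast-growing function $1/\alpha$ times.

Theorem 1.2 of~\cite{DHKK20} is stated, like ours, with an overlap bound independent of $\eps$.
The last step of its proof (Proposition 8.3 there) assumes overlap at most $\poly(\eps/k)$, and
unequal weights are treated in a sketch. The proof below covers the theorem as stated.

\paragraph{Our Techniques.}
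We first cluster to constant accuracy, by splitting the data recursively, and then refine the
result. Each step works with the data in isotropic position.

\paragraph{Cuts.}
Under a Gaussian, the absolute value of a low-degree polynomial lies mostly within a bounded
factor of its $L^2$ norm. So if the observed values of $|p-c|$ have a wide multiplicative gap,
every component lies almost entirely on one side of it. We call this a \emph{cut}. The algorithm
can check that it has found a cut, so it needs no list of candidates and no hypothesis testing.
If $p$ has no cut, its variance under the mixture is comparable to its variance under each
component.

\paragraph{The Poincar\'e filter.}
In isotropic position every component has bounded covariance, and hence satisfies a Poincar\'e
inequality. One eigenvector computation tests whether the data satisfy this inequality for all
polynomials of degree $t$. A violating polynomial either has a cut, or owes its variance to
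outliers, which we then filter. Once there is no violation, the data have bounded moments and
every covariance is within a constant of the identity in Frobenius norm.

\paragraph{Thin directions.}
After filtering, two components can have tiny overlap only if one of them has tiny variance in
some direction $v$. To find $v$, consider the linear map $\Gamma\colon p\mapsto\E\nabla p$. A
polynomial in $\ip{v,x}$ that rises steeply across the thin component has bounded norm, and
$\Gamma$ sends it to a large multiple of $v$. So $v$ is close to the span of the top singular
vectors of $\Gamma$. Integration by parts shows that this span has constant dimension, and we
search it exhaustively for a cut.

\paragraph{Refinement.}
When the overlap is constant, any assignment of samples to components misclassifies a constant
fraction of them. We therefore reweight the samples by their posterior probabilities, as in EM.
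The resulting bias is a small multiple of the current error, and a robust moment estimate makes
the error halve in each round. A final correction removes the logarithm from the error in the
weights.

\subsection{Related and Prior Work}

Besides~\cite{DHKK20,BK20}, SoS algorithms are known for robustly learning mixtures that are not
clusterable~\cite{BDJ22,LM21} and for list-decoding a Gaussian~\cite{IK22}. The dependence on $k$
in~\cite{BK20,BDJ22} is much better than ours. Statistical query algorithms need $d^{\Omega(k)}$
resources even without outliers~\cite{DKS17}.

The closest earlier proofs use the same two-stage plan as our clustering algorithm: make the
covariances close in Frobenius norm, then look for thin directions among boundedly many
candidates. This plan is due to Bakshi et al.~\cite{BDJ22}, building on Kane~\cite{Kan21}. For
the first stage, Diakonikolas, Kane, Lee, Pensia and Pittas~\cite{DKL23} replaced SoS by a
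procedure that whitens the data and then filters or splits along a quadratic,
following~\cite{DKK16,DKS18}. Together with~\cite{BDJ22}, this gave the first SoS-free robust
algorithm for Gaussian mixtures. Our filter is a degree-$t$ version of theirs, with the gradient
in place of the Frobenius norm. For the second stage, earlier work robustly estimates Hermite
moment tensors and then applies a list-decodable tensor decomposition~\cite{BDJ22} or an SoS
rounding~\cite{ABB24}. We replace all of this by one singular value decomposition.

Several other ingredients have known antecedents. The Poincar\'e inequality was used to bound
moments for clustering in~\cite{KSS18}. Expected gradients of test functions underlie
non-Gaussian component analysis~\cite{BKS06}, and $\Gamma\Gamma^*$ is a polynomial proxy for the
Fisher information matrix used for projection pursuit in~\cite{HL10}. Our steep polynomial plays
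the role of the anti-concentration polynomials of~\cite{KKK19,RY20}, but needs no SoS
certificate.

Local contraction of EM is well studied without outliers~\cite{BWY17,KC20}. Our robust step
minimizes a top eigenvalue in the manner of~\cite{DKK16}, and is analyzed through
one-dimensional tails as in~\cite{ZJS22}. Liu and Moitra~\cite{LM22} also reach error
$\tilde O(\eps)$ by iteration. Their main theorem allows non-clusterable mixtures, and outputs a
density that need not be a Gaussian mixture. Estimating the weights with a bounded function
orthogonal to the nuisance scores is an idea from classical robust statistics~\cite{HRRS86}.

\subsection{Organization}

Section~\ref{sec:prelim} lists the facts we use. Section~\ref{sec:cluster} gives the clustering
algorithm and analyzes it using four lemmas, which are proved in Section~\ref{sec:lemmas}.
Section~\ref{sec:refine} gives the refinement and proves Theorem~\ref{thm:main}. Two routine
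proofs are in Appendix~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Constants in $O(\cdot)$ depend only on $\alpha$; note that $k\le1/\alpha$. Algorithms use exact
real arithmetic. A \emph{weighted Gaussian} is a positive multiple of a Gaussian, identified with
its density. We put $G_i=\cN(\mu_i,\Sigma_i)$, $g_i=w_iG_i$ and $M_I=\sum_{i\in I}g_i$ for
$I\subseteq[k]$.

For a signed measure $\nu$, we write $\nu[\phi]=\int\phi\,d\nu$ and let $\|\nu\|_1$ be the total
mass of $|\nu|$. The measure $\phi\nu$ is $\nu$ reweighted by $\phi$. If $\nu\ge0$, then
$\|\phi\|_\nu=\nu[\phi^2]^{1/2}$. Let $\cP_s$ be the space of polynomials on $\R^d$ of degree at most
$s$. We measure errors relative to a weighted Gaussian $h$ by
\[
\|\nu\|_h^*=\sup\{|\nu[p]| : p\in\cP_2,\ \|p\|_h\le1\}.
\]
In coordinates where $h=u\,\cN(0,\Id)$, each $p\in\cP_2$ can be written, with $A$ symmetric, as
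\begin{equation}\label{eq:quad}
p=c+\ip{b,x}+\ip{A,xx^\top-\Id},\qquad\text{and then}\qquad
\|p\|_h^2=u\,(c^2+|b|^2+2\|A\|_F^2).
\end{equation}

\begin{definition}[Strong Contamination]
An \emph{$\eps$-corrupted sample} from $M$ is obtained from $n$ independent draws by letting an
adversary, who sees them all, change at most $\eps n$ of them and shuffle the result. We write $Y$
for the measure with mass $1/n$ at each observed point.
\end{definition}

\begin{fact}\label{fact}
Let $G=\cN(\mu,\Sigma)$, $G'=\cN(\mu',\Sigma')$ and $0\ne p\in\cP_s$, where $s\ge1$.
\begin{enumerate}
\item[(a)] \emph{Poincar\'e inequality~\cite{BLM13}:}
$\Var_G p\le\|\Sigma\|_{\mathrm{op}}\,G[|\nabla p|^2]$.
\item[(b)] \emph{Integration by parts:}
$|G[\partial_vp]|=|G[p\ip{\Sigma^{-1}v,x-\mu}]|\le(v^\top\Sigma^{-1}v)^{1/2}\|p\|_G$.
\item[(c)] \emph{Hypercontractivity~\cite{Jan97}:} $G[|p|^m]^{1/m}\le m^{s/2}\|p\|_G$ for $m\ge2$.
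So for $s=2$ and $\tau\ge2e$, Markov's inequality gives $G\{|p|>\tau\|p\|_G\}\le e^{-\tau/e}$.
\item[(d)] \emph{Carbery--Wright~\cite{CW01}:} $G\{|p|\le\theta\|p\|_G\}\le C_0s\,\theta^{1/s}$ for
$\theta>0$, where $C_0\ge1$ is absolute.
\item[(e)] \emph{Bretagnolle--Huber~\cite[Lemma 2.6]{Tsy09}:}
$1-\TV(G,G')\ge\frac12e^{-\KL(G\|G')}$. Moreover,
\[
2\KL(G\|G')+2\KL(G'\|G)=\|\Sigma^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}\|_F^2
+(\mu-\mu')^\top(\Sigma^{-1}+\Sigma'^{-1})(\mu-\mu').
\]
\end{enumerate}
\end{fact}

Fix an even constant $T\ge4$, to be chosen in Lemma~\ref{lem:cluster}. A \emph{threshold set} is a
set $\{p>0\}$ or $\{p\ge0\}$ with $p\in\cP_T$. Let $\disc(\nu,\pi)$ be the supremum of
$|\nu(A)-\pi(A)|$ over intersections $A$ of two threshold sets. For $p\in\cP_{T/2}$, let
$\bar p=\max(-\tau,\min(p,\tau))$ be $p$ \emph{clipped at level} $\tau$. Then
\begin{equation}\label{eq:clip}
|(\nu-\pi)[\bar p]|\le2\tau\disc(\nu,\pi),\qquad
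|(\nu-\pi)[\bar p^2]|\le\tau^2\disc(\nu,\pi),\qquad
|p-\bar p|\le\frac{p^2-\bar p^2}{\tau}.
\end{equation}
The first two bounds follow by integrating over level sets, and the third is pointwise.

The \emph{posteriors} of weighted Gaussians $h_1,\dots,h_k$ are the functions
$r_i=h_i/\sum_jh_j$. The next lemma contains everything we need about the sample. It holds for
all posteriors at once, so the sample can be reused freely.

\begin{lemma}[Deterministic Conditions, see proof in Appendix~\ref{sec:omitted}]\label{lem:det}
Let $\eps$ be small enough in terms of $\alpha$ and $T$, and let $n\ge d^{4T}/\eps^5$. With
probability at least $1-1/(2n)$, the following hold.
\begin{enumerate}
\item[(D1)] There are finitely supported measures $S_1,\dots,S_k\ge0$ such that, with
$S_I=\sum_{i\in I}S_i$, we have $\|Y-S_{[k]}\|_1\le4k\eps$. For all $I\subseteq[k]$ and
$p\in\cP_{T/2}$, they satisfy $\disc(S_I,M_I)\le3k\eps$ and $S_I[p^2]\le2M_I[p^2]$.
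\item[(D2)] Every posterior $r$ has $\disc(rY,rM)\le2\eps$. Also, some $0\le\nu\le rY$ with
$\|rY-\nu\|_1\le3\eps$ satisfies $\nu[p^2]\le(1+\eps)M[rp^2]$ for all $p\in\cP_2$.
\item[(D3)] The posteriors $r_1,\dots,r_k$ of any $k$ weighted Gaussians satisfy
$\sum_i|(Y-M)[r_i]|\le3\eps$.
\end{enumerate}
\end{lemma}

From now on we assume (D1)--(D3), that $\eps\le f$, and that all overlaps are at most $f$.

\section{Clustering to Constant Accuracy}\label{sec:cluster}

\begin{lemma}[Constant Accuracy]\label{lem:cluster}
For every $\Delta_0>0$ there are $T$ and $f$, depending only on $\alpha$ and $\Delta_0$, for which a
$\poly(n)$-time algorithm finds weighted Gaussians $h_1,\dots,h_k$ such that, after relabeling,
$\|g_i-h_i\|^*_{h_i}\le\Delta_0$ for all $i$.
\end{lemma}

The algorithm works with reweightings of the data. We say that $\nu$ \emph{represents} a nonempty
set $I\subseteq[k]$ \emph{with error} $\delta$ if $0\le\nu\le Y$ and $\|\nu-S_I\|_1\le\delta$.

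Fix a target accuracy $0<\beta\le\alpha/20$. Put $\rho_s=(2C_0s/\beta)^s$ and
$R_s=\rho_s^{2\lceil1/\beta\rceil+2}$. By Fact~\ref{fact}(d) and Markov's inequality, every Gaussian
$G$ and nonzero $p\in\cP_s$ satisfy
\begin{equation}\label{eq:window}
G\bigl\{\|p\|_G/\rho_s<|p|\le\rho_s\|p\|_G\bigr\}\ge1-\beta .
\end{equation}

\begin{definition}[Cut]
Let $p$ have degree $s\ge1$. A \emph{cut of $\nu$ along $p$} is a set $A=\{|p-c|\le\theta\}$, with
$c\in\R$ and $\theta>0$, such that
\[
\nu(A)\ge\alpha/2,\qquad\nu(A^c)\ge\alpha/2,\qquad\nu\{\theta<|p-c|\le\rho_s^2\theta\}\le\beta .
\]
\end{definition}

These three masses depend only on the position of $(c,\theta)$ relative to $4n$ lines in the
plane. So for a given $p$ we can find a cut, if there is one, in polynomial time.

The algorithm has parameters $\lambda,t,K$, and its analysis has a parameter $\delta$. They are
chosen in this order. The numbers $\lambda\ge1$ and $t\ge2$ depend on $\alpha$ and $\beta$, and are
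fixed in the proof of Lemma~\ref{lem:thin}(c). Then $K=32R_t^2/\alpha^2$. Finally $\delta\le\beta$ is
small enough in terms of all of these.

\begin{algo}[\textsc{Split}$(\nu)$]\leavevmode
\begin{enumerate}
\item Change coordinates affinely so that $\nu$ is \emph{isotropic}, meaning that $\nu/\|\nu\|_1$ has
mean $0$ and covariance $\Id$.
\item Find $p\in\cP_t$ minimizing $\nu[|\nabla p|^2]$ subject to $\nu[p]=0$ and $\nu[p^2]=1$. This is
a generalized eigenvector computation. If $\nu[|\nabla p|^2]<1/K$, do the following.
\begin{enumerate}
\item If there is a cut $A$ along $p$, return $\nu|_A$ and $\nu|_{A^c}$.
\item Otherwise replace $\nu$ by $(1-p^2/m)\nu$, where $m$ is the maximum of $p^2$ on the support
of $\nu$, and go to Step 1.
\end{enumerate}
\item Give $\cP_t$ the Hilbert norm $\|p\|_\lambda=\nu[p^2+\lambda^{-2}|\nabla p|^2]^{1/2}$, and define
$\Gamma\colon\cP_t\to\R^d$ by $\Gamma p=\nu[\nabla p]$. Let $V\subseteq\R^d$ be spanned by the left
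singular vectors of $\Gamma$ with singular value above $3$. For each $v$ in a $(1/\lambda)$-net of the
unit sphere of $V$, look for a cut $A$ along $\ip{v,x}$. If there is one, return $\nu|_A$ and
$\nu|_{A^c}$.
\item Return $h=\|\nu\|_1\,\cN(0,\Id)$, expressed in the original coordinates.
\end{enumerate}
\end{algo}

\paragraph{Notation.}
In the next four lemmas, $T\ge2t$, $4k\eps\le\delta$, and $\nu$ represents $I$ with error $\delta$. By
(D1), $\disc(\nu,M_I)\le2\delta$, and so $\alpha/2\le\|\nu\|_1\le1$. The parameters $\mu_i,\Sigma_i$
always refer to the current coordinates. All four lemmas are proved in
Section~\ref{sec:lemmas}.

The first lemma compares $\nu$ with the submixture it represents. It shows in particular that
$\|\cdot\|_\nu$ is a norm on $\cP_t$, so that Steps 1--3 are well defined.

\begin{lemma}[Comparison]\label{lem:compare}
Every $p\in\cP_t$ satisfies $M_I[p^2]\le2\nu[p^2]$ and $|(\nu-M_I)[p]|\le7\sqrt\delta\,\|p\|_\nu$.
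\end{lemma}

In particular, for every $i\in I$,
\begin{equation}\label{eq:dom}
G_i[p^2]\le(2/\alpha)\,\nu[p^2],\qquad\text{and}\qquad
\Sigma_i+\mu_i\mu_i^\top\preceq(2/\alpha)\Id\quad\text{if $\nu$ is isotropic.}
\end{equation}

\begin{lemma}[Cuts]\label{lem:cut}
Let $p$ have degree $s$, where $1\le s\le t$.
\begin{enumerate}
\item[(a)] If $A$ is a cut along $p$, then $I$ has a partition into nonempty sets $I_1,I_2$ that
$\nu|_A$ and $\nu|_{A^c}$ represent with error $7\beta$.
\item[(b)] If there is no cut along $p$, then $\min_cM_I[(p-c)^2]\le R_s^2\Var_{G_i}p$ for every
$i\in I$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Filtering]\label{lem:filter}
Step 2(b) does not increase $\|\nu-S_I\|_1$.
\end{lemma}

\begin{lemma}[After Filtering]\label{lem:thin}
Suppose that $\nu$ is isotropic and that
\begin{equation}\label{eq:poincare}
\nu[p^2]\le K\,\nu[|\nabla p|^2]\qquad\text{for all $p\in\cP_t$ with $\nu[p]=0$.}
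\end{equation}
Let $\kappa=\sqrt{8K/\alpha}+2/\alpha$, and let $V$ and $h$ be as in Steps 3 and 4. Then:
\begin{enumerate}
\item[(a)] $\|M_I-h\|_h^*\le10\sqrt{K\delta}$, and $\|\Sigma_i-\Id\|_F\le\kappa$ for all $i\in I$.
\item[(b)] $\dim V\le4k\kappa^2$.
\item[(c)] If Step 3 finds no cut, then $\Sigma_i\succeq\lambda^{-2}\Id$ for all $i\in I$.
\end{enumerate}
\end{lemma}

These lemmas give the guarantee of \textsc{Split}.

\begin{proposition}\label{prop:split}
Let $T\ge2t$, and let $f$ be small enough in terms of $\alpha$ and $\beta$. If $\nu$ represents $I$
with error $\delta$, then \textsc{Split}$(\nu)$ runs in time $\poly(n)$ and does one of two things.
Either it returns two measures that represent the parts of a partition of $I$ with error
$7\beta$, or $I=\{i\}$ and it returns $h$ with $\|g_i-h\|_h^*\le\beta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:filter}, $\nu$ represents $I$ with error $\delta$ throughout. Step 2(b) removes a
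point from the support, so it runs at most $n$ times. When Step 3 is reached,
\eqref{eq:poincare} holds, so the net has constant size by Lemma~\ref{lem:thin}(b). If a cut is
found, Lemma~\ref{lem:cut}(a) gives the first outcome.

Otherwise, every $i\in I$ has $\Sigma_i\succeq\lambda^{-2}\Id$, $\|\Sigma_i-\Id\|_F\le\kappa$ and
$|\mu_i|^2\le2/\alpha$, by Lemma~\ref{lem:thin} and \eqref{eq:dom}. Fact~\ref{fact}(e) then gives
$\KL(G_i\|G_j)\le2\lambda^4\kappa^2+8\lambda^2/\alpha$ for $i,j\in I$. It follows that $G_i$ and $G_j$
have overlap larger than $f$, if $f$ is small enough. Hence $I=\{i\}$, and
$\|g_i-h\|_h^*\le10\sqrt{K\delta}\le\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Write $\delta(\beta)$ for the value of $\delta$ that goes with $\beta$. With
$m=\lfloor1/\alpha\rfloor$, set $\beta_m=\min(\Delta_0,\alpha/20)$ and
$\beta_l=\delta(\beta_{l+1})/7$ for $l=m-1,\dots,1$. Choose $T$ and $f$ to suit all $m$ values. Run
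\textsc{Split} on $Y$ and recursively on the measures it returns, using $\beta_l$ at level $l$ of the
recursion.

By (D1), $Y$ represents $[k]$ with error $4k\eps\le\delta(\beta_1)$. By Proposition~\ref{prop:split}
and induction, each input at level $l$ represents a set of at most $k-l+1$ components with error
$\delta(\beta_l)$. So there are at most $k\le m$ levels. The leaves correspond bijectively to the
components, and each returns an estimate with error at most $\Delta_0$.
\end{proof}

\section{Proofs of the Clustering Lemmas}\label{sec:lemmas}

\subsection{Comparison, Cuts and Filtering}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Scale $p$ so that $M_I[p^2]=1$. Fact~\ref{fact}(c), applied to each component, gives
$M_I[p^4]\le16^t/\alpha$. Clip $p$ at level $\tau=\delta^{-1/4}$. By \eqref{eq:clip} and
$p^2-\bar p^2\le p^4/\tau^2$,
\[
\nu[p^2]\ge\nu[\bar p^2]\ge M_I[\bar p^2]-2\delta\tau^2\ge1-(16^t/\alpha+2)\sqrt\delta\ge1/2 .
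\]
For the second claim, scale so that $\nu[p^2]=1$ and clip at level $\tau=\delta^{-1/2}$. By
\eqref{eq:clip} and the first claim,
$|(\nu-M_I)[p]|\le4\delta\tau+(\nu+M_I)[p^2]/\tau\le7\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Write $\rho=\rho_s$.

(a) Let $I_1=\{i\in I:\|p-c\|_{G_i}\le\rho\theta\}$ and $I_2=I\setminus I_1$. By \eqref{eq:window},
$G_i(A)\le\beta$ for $i\in I_2$, and $G_i\{|p-c|>\rho^2\theta\}\le\beta$ for $i\in I_1$. The gap
$\{\theta<|p-c|\le\rho^2\theta\}$ has $S_I$-mass at most $\beta+\delta$. So (D1) gives
$S_{I_2}(A)\le\beta+\delta$ and $S_{I_1}(A^c)\le2(\beta+\delta)$. Both $\|\nu|_A-S_{I_1}\|_1$ and
$\|\nu|_{A^c}-S_{I_2}\|_1$ are therefore at most
\[
\delta+S_{I_2}(A)+S_{I_1}(A^c)\le7\beta .
\]
Since $\nu(A)$ and $\nu(A^c)$ are at least $\alpha/2>7\beta$, neither $I_1$ nor $I_2$ is empty.

(b) Let $c=G_i[p]$ and $\sigma^2=\Var_{G_i}p$. It suffices to show that $\|p-c\|_{G_j}\le R_s\sigma$ for
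all $j\in I$. Suppose this fails for some $j$. Let $N=\lceil1/\beta\rceil$ and
$\theta_l=\rho^{2l+1}\sigma$. By \eqref{eq:window} for $G_i$ and for $G_j$, the sets
$\{|p-c|\le\theta_0\}$ and $\{|p-c|>\theta_N\}$ each have $\nu$-mass at least
$\alpha(1-\beta)-2\delta\ge\alpha/2$. One of the $N$ disjoint sets
$\{\theta_l<|p-c|\le\theta_{l+1}\}$, $0\le l<N$, has $\nu$-mass at most $\beta$. For that $l$, the set
$\{|p-c|\le\theta_l\}$ is a cut.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
For $i\in I$, Fact~\ref{fact}(a) and \eqref{eq:dom} give
$\Var_{G_i}p\le(2/\alpha)^2\,\nu[|\nabla p|^2]\le4/(\alpha^2K)$. Since $p$ has no cut and $\nu[p]=0$,
Lemmas~\ref{lem:cut}(b) and~\ref{lem:compare} give
\[
M_I[p^2]=\min_cM_I[(p-c)^2]+\frac{M_I[p]^2}{\|M_I\|_1}
\le\frac{4R_t^2}{\alpha^2K}+\frac{49\delta}{\alpha}\le\frac14 .
\]
Thus $S_I[p^2]\le1/2$ by (D1). For numbers $a,b\ge0$ and $\theta\in[0,1]$, we have
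$|(1-\theta)a-b|\le|a-b|+\theta(2b-a)$. Apply this at each point $x$ in the support of $\nu$, with
$a=\nu(x)$, $b=S_I(x)$ and $\theta=p(x)^2/m$. The change in $\|\nu-S_I\|_1$ is at most
$(2S_I[p^2]-\nu[p^2])/m\le0$.
\end{proof}

\subsection{Finding Thin Directions}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
(a) Write $p\in\cP_2$ as in \eqref{eq:quad}. Since $\nu$ is isotropic, it has the same moments of
degree at most $2$ as $h$, and \eqref{eq:poincare} gives
\[
\nu[p^2]\le\|\nu\|_1\bigl(c^2+K|b|^2+4K\|A\|_F^2\bigr)\le2K\|p\|_h^2 .
\]
By Lemma~\ref{lem:compare}, $|(M_I-h)[p]|=|(M_I-\nu)[p]|\le10\sqrt{K\delta}\,\|p\|_h$. Now take $b=0$
and $c=0$. By \eqref{eq:dom},
\[
\ip{A,\Sigma_i+\mu_i\mu_i^\top-\Id}^2=G_i[p]^2\le(8K/\alpha)\|A\|_F^2 .
\]
Since $|\mu_i|^2\le2/\alpha$, we get $\|\Sigma_i-\Id\|_F\le\kappa$.

(b) By (a), each $\Sigma_i$ with $i\in I$ has at most $4\kappa^2$ eigenvalues below $1/2$. Let $W$ be the
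orthogonal complement of all the corresponding eigenvectors. It has codimension at most
$4k\kappa^2$, and each unit $v\in W$ has $v^\top\Sigma_i^{-1}v\le2$ for all $i\in I$. By
Fact~\ref{fact}(b) and Lemma~\ref{lem:compare},
\[
|\ip{v,\Gamma p}|=|\nu[\partial_vp]|\le\sqrt2\,\|p\|_{M_I}+7\sqrt\delta\,\|\partial_vp\|_\nu
\le(2+7\lambda\sqrt\delta)\|p\|_\lambda\le3\|p\|_\lambda .
\]
So $\|\Gamma^*v\|_\lambda\le3$, whereas every unit $v\in V$ has $\|\Gamma^*v\|_\lambda>3$. Hence
$V\cap W=\{0\}$.

(c) We begin by constructing a steep univariate polynomial. The function
\[
\varphi(z)=\int_0^{\lambda z}\Bigl(\frac{\sin y}{y}\Bigr)^2dy
\]
satisfies $|\varphi|\le\pi/2$ and $0\le\varphi'\le\lambda$, with $\varphi'(z)\ge0.7\lambda$ for
$|z|\le1/\lambda$. Its Taylor polynomials and their derivatives converge locally uniformly. They are
bounded by $\lambda e^{2\lambda|z|}$, as one sees by replacing $\sin$ with $\sinh$. The expectation of
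$e^{8\lambda|z|}$ is bounded over all Gaussians $G$ on $\R$ with squared mean and variance at most
$8/\alpha$. So some Taylor polynomial $q$ has $\|q-\varphi\|_G\le\alpha/10$ and
$\|q'-\varphi'\|_G\le\alpha/10$ for all these $G$. We set $t=2\deg q$, which depends only on $\lambda$
and $\alpha$.

Next, $\nu$ and $M_I$ have nearly the same moments in every direction. Let $z=\ip{v,x}$ with $|v|=1$,
and let $\E$ be expectation under $\nu/\|\nu\|_1$. Then $\E z^2=1$, and for $2\le s\le t$,
\eqref{eq:poincare} gives
\[
\E z^{2s}\le(\E z^s)^2+Ks^2\,\E z^{2s-2}\le(\E z^{2s-2})^{s/(s-1)}+Ks^2\,\E z^{2s-2}.
\]
By induction, $\|z^s\|_\nu$ is bounded in terms of $K$ and $t$. Lemma~\ref{lem:compare} now gives
\begin{equation}\label{eq:moments}
(\nu-M_I)[\ip{v,x}^s]=o(1)\qquad\text{for all $|v|=1$ and $s\le t$,}
\end{equation}
where $o(1)$ is bounded by a function of $K,t,\delta$ that tends to $0$ with $\delta$.

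Suppose now that $v^\top\Sigma_iv\le\lambda^{-2}$ for some $i\in I$ and unit vector $v$. Let
$z=\ip{v,x-\mu_i}$ and $p=q(z)$. By \eqref{eq:dom}, under each $G_j$ with $j\in I$ the variable $z$ has
squared mean and variance at most $8/\alpha$. Also $G_i\{|z|\le1/\lambda\}\ge0.68$. Therefore
\[
M_I[q'(z)]\ge0.68\cdot0.7\,\alpha\lambda-\alpha/10\ge0.37\,\alpha\lambda,
\qquad
M_I[q(z)^2+\lambda^{-2}q'(z)^2]\le5 .
\]
Both integrands are polynomials in $\ip{v,x}$ of degree at most $t$, with coefficients bounded in
terms of $\lambda$ and $\alpha$. So \eqref{eq:moments} gives $\nu[q'(z)]\ge\alpha\lambda/3$ and
$\|p\|_\lambda\le3$.

We have $\Gamma p=\nu[q'(z)]\,v$. By the definition of $V$, the component of $\Gamma p$ orthogonal to
$V$ has length at most $3\|p\|_\lambda\le9$. Hence $v$ is within $27/(\alpha\lambda)$ of $V$. For large
$\lambda$, some $v'$ in the net therefore has $|v-v'|=O(1/\lambda)$, and
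$v'^\top\Sigma_iv'=O(\lambda^{-2})$ by \eqref{eq:dom}. There is no cut along $\ip{v',x}$, so
Lemma~\ref{lem:cut}(b) gives
\[
\min_cM_I[(\ip{v',x}-c)^2]=O(R_1^2/\lambda^2).
\]
By \eqref{eq:moments} and isotropy, the left side is at least $\alpha/3$. Since $R_1$ depends only on
$\beta$, we may fix $\lambda$ large enough in terms of $\alpha$ and $\beta$ to make this a contradiction.
\end{proof}

\section{From Constant Accuracy to the Main Theorem}\label{sec:refine}

Throughout this section we have weighted Gaussians $h_1,\dots,h_k$, with posteriors
$r_1,\dots,r_k$, whose error
\[
\Delta=\max_i\|g_i-h_i\|^*_{h_i}
\]
is at most a small constant $\Delta_0$ depending only on $\alpha$. We take $f$ small in terms of
$\alpha$ and $\Delta_0$. Then $\eta=(f+\Delta)^{1/4}$ is as small a constant as we like. Testing with
constant polynomials shows that each $h_i$ has mass in $[\alpha/2,2]$. So $\|p^2\|_{h_i}=O(\|p\|_{h_i}^2)$
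for $p\in\cP_2$, by Fact~\ref{fact}(c).

We need two lemmas. The first says that the ratio of two nearby Gaussians is a quadratic, up to a
second-order error.

\begin{lemma}[See proof in Appendix~\ref{sec:omitted}]\label{lem:local}
Let $h$ be a weighted Gaussian with mass in $[\alpha/2,2]$. Let $\nu\ge0$ be a measure for which
$\gamma=\|\nu-h\|_h^*$ is small enough in terms of $\alpha$. Then there is a weighted Gaussian $g$ with
the same moments of degree at most $2$ as $\nu$, and
\[
g/h=1+\ell+e,\qquad\ell\in\cP_2,\quad\|\ell\|_h=\gamma,\qquad
e\perp\cP_2\text{ in }L^2(h),\quad\|e\|_h=O(\gamma^2).
\]
\end{lemma}

By Cauchy--Schwarz, the lemma gives
\begin{equation}\label{eq:chi}
|(g-h)[\phi]|\le2\gamma\|\phi\|_h\qquad\text{for all $\phi\in L^2(h)$.}
\end{equation}
In particular $\|g-h\|_1=O(\gamma)$, and $\|p\|_g^2=(1\pm O(\gamma))\|p\|_h^2$ for $p\in\cP_2$.

The second lemma says that $r_i$ acts almost like the indicator of the $i$-th component.

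\begin{lemma}\label{lem:post}
For every function $\phi$, we have $\sum_j\|(r_i-\one_{i=j})\phi\|_{h_j}^2\le\|\phi\|_{h_i}^2$. If
$|\phi|\le|p|$ for some $p\in\cP_2$, then the sum is also $O(\eta^2\|p\|_{h_i}^2)$.
\end{lemma}

\begin{proof}
Since $r_i\sum_jh_j=h_i$, we have $\sum_j(r_i-\one_{i=j})^2h_j=(1-r_i)h_i$. So the sum equals
$h_i[(1-r_i)\phi^2]$, which proves the first claim. Next,
$(1-r_i)h_i\le\sum_{j\ne i}\min(h_i,h_j)$ and $\|g_j-h_j\|_1=O(\Delta)$, so $h_i[1-r_i]=O(f+\Delta)$. By
Cauchy--Schwarz, $h_i[(1-r_i)p^2]=O(\eta^2\|p^2\|_{h_i})=O(\eta^2\|p\|_{h_i}^2)$.
\end{proof}

\subsection{Learning the Components}

\begin{algo}[\textsc{Refine}]
For each $i$, consider the measures $0\le\nu\le r_iY$ with $\|r_iY-\nu\|_1\le3\eps$. Choose one that
minimizes, to within $\eps$,
\[
\max\{\nu[p^2]:p\in\cP_2,\ \|p\|_{h_i}\le1\}.
\]
Let $h_i'$ be the weighted Gaussian with the same mass, mean and covariance as $\nu$.
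\end{algo}

The objective is the top eigenvalue of a matrix that is linear in $\nu$. So this is a convex
problem, and it can be solved in polynomial time.\footnote{We may also require $\nu$ to vanish at
every point $y$ where $p(y)^2>n$ for some $p\in\cP_2$ with $\|p\|_{h_i}\le1$. The measure constructed
for (D2) in Appendix~\ref{sec:omitted} does so. All coefficients are then polynomially bounded,
and projected subgradient descent suffices.}

\begin{proposition}\label{prop:refine}
The new estimates satisfy $\max_i\|g_i-h_i'\|^*_{h_i'}\le\Delta/2+O(\eps\log(1/\eps))$.
\end{proposition}

\begin{proof}
Fix $i$ and let $\pi=r_iM$. Since $\sum_j(r_i-\one_{i=j})h_j=0$, every $\phi\in L^2(h_i)$ satisfies
\[
(\pi-g_i)[\phi]=\sum_j(g_j-h_j)[(r_i-\one_{i=j})\phi].
\]
Bounding each term by \eqref{eq:chi} and applying Lemma~\ref{lem:post}, we get
\begin{equation}\label{eq:bias}
\|\pi-g_i\|^*_{h_i}=O(\eta\Delta)\qquad\text{and}\qquad|(\pi-h_i)[\phi]|=O(\Delta\|\phi\|_{h_i}).
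\end{equation}

It remains to compare $\nu$ with $\pi$. By (D2), $\disc(\nu,\pi)\le5\eps$. Every $p\in\cP_2$ with
$\|p\|_{h_i}=1$ has $\pi[p^2]=1\pm O(\Delta)$, by \eqref{eq:bias}. So by (D2), the optimum in
\textsc{Refine} is at most $1+O(\Delta+\eps)$. Hence every such $p$ satisfies
\[
(\nu-\pi)[p^2]\le O(\Delta+\eps).
\]
Clip $p$ at level $\tau=C_1\log(1/\eps)$. If $C_1$ is large in terms of $\alpha$, Fact~\ref{fact}(c) and
Cauchy--Schwarz give $\|p^2-\bar p^2\|_{h_i}\le\eps$. Then $\pi[p^2-\bar p^2]=O(\eps)$ by
\eqref{eq:bias}. Using \eqref{eq:clip} twice,
\begin{align*}
\nu[p^2-\bar p^2]&=(\nu-\pi)[p^2]-(\nu-\pi)[\bar p^2]+\pi[p^2-\bar p^2]\le O(\Delta+\eps\tau^2),\\
|(\nu-\pi)[p]|&\le10\eps\tau+(\nu+\pi)[p^2-\bar p^2]/\tau=O(\eps\tau+\Delta/\tau).
\end{align*}
Since $\eta$ and $1/\tau$ are small, this and \eqref{eq:bias} give
$\|\nu-g_i\|^*_{h_i}\le\Delta/4+O(\eps\tau)$.

In particular $\|\nu-h_i\|^*_{h_i}$ is small. By Lemma~\ref{lem:local}, $h_i'$ is well defined and
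$\|p\|_{h_i}\le2\|p\|_{h_i'}$ on $\cP_2$. Therefore $\|g_i-h_i'\|^*_{h_i'}\le2\|g_i-\nu\|^*_{h_i}$.
\end{proof}

\subsection{Learning the Weights}

The obvious estimate $Y[r_i]$ of $w_i$ has a bias that is linear in $\Delta$, which would cost a
logarithmic factor. We remove this bias by adding a small bounded correction to $r_i$.

\begin{proposition}\label{prop:weights}
Suppose that $\Delta=O(\eps\log(1/\eps))$. In time $\poly(n)$, and with probability at least
$1-1/(2n)$, we can find $\hat w_1,\dots,\hat w_k$ with $\sum_i|\hat w_i-w_i|\le4\eps$.
\end{proposition}

\begin{proof}
For $a=(a_1,\dots,a_k)\in\cP_2^k$, put $\|a\|^2=\sum_j\|a_j\|_{h_j}^2$. For a bounded function $\psi$,
let $\Pi\psi\in\cP_2^k$ have as its $j$-th entry the orthogonal projection of $\psi$ onto $\cP_2$ in
$L^2(h_j)$. We can estimate the coefficients of $\Pi\psi$ in orthonormal bases by drawing $m$ points
from each normalized $h_j$. The mean squared error is $O(d^2\|\psi\|_\infty^2/m)$. Take $m=\poly(n)$.
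By Markov's inequality, with probability $1-1/(2n)$ all the $O(\log(1/\eps))$ estimates
$\tilde\Pi\psi$ used below satisfy $\|\tilde\Pi\psi-\Pi\psi\|\le\eps^2\|\psi\|_\infty$.

The map $\Pi$ has a bounded approximate inverse. Given $a$, let $\bar a_l$ be $a_l$ clipped at level
$L\|a\|$, and put $\psi_a=\sum_lr_l\bar a_l$. Then $\|\psi_a\|_\infty\le L\|a\|$, and
\[
\psi_a-a_j=\sum_l(r_l-\one_{l=j})\bar a_l+(\bar a_j-a_j).
\]
By Lemma~\ref{lem:post} and the bound $|\bar a_j-a_j|\le a_j^2/(L\|a\|)$, we get
$\|\Pi\psi_a-a\|=O(\eta+1/L)\|a\|$. Fix $L=O(1)$ large enough. Since $\eta$ and $\eps$ are small,
$\|a-\tilde\Pi\psi_a\|\le\|a\|/2$.

Now fix $i$, and let $b\in\cP_2^k$ have the constant entries $b_j=\one_{i=j}$. With
$N=\lceil2\log_2(1/\eps)\rceil$, define
\[
a^{(1)}=b-\tilde\Pi r_i,\qquad
a^{(s+1)}=a^{(s)}-\tilde\Pi\psi_{a^{(s)}},\qquad
\psi=r_i+\sum_{s=1}^N\psi_{a^{(s)}},\qquad
\hat w_i=Y[\psi].
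\]
Lemma~\ref{lem:post} with $\phi=1$ gives $\|a^{(1)}\|=O(\eta)$, so $\|a^{(s)}\|=O(2^{-s}\eta)$. Hence
$\|\psi\|_\infty=O(1)$, and telescoping gives $\|\Pi\psi-b\|=O(\eps^2)$. Write $g_j/h_j=1+\ell_j+e_j$ as in
Lemma~\ref{lem:local}. Since $1+\ell_j\in\cP_2$ and $h_i[1+\ell_i]=w_i$,
\[
M[\psi]=\sum_jh_j[(\Pi\psi)_j(1+\ell_j)]+\sum_jh_j[\psi e_j]=w_i+O(\eps^2+\Delta^2).
\]
By (D2) and \eqref{eq:clip}, $|(Y-M)[\psi_a]|\le4kL\|a\|\eps$ for every $a$. Thus
$|(Y-M)[\psi-r_i]|=O(\eta\eps)$. Summing over $i$ and using (D3),
\[
\sum_i|\hat w_i-w_i|\le3\eps+O(\eta\eps+\eps^2+\Delta^2)\le4\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\Delta_0$ as required in this section. Take $T$ from Lemma~\ref{lem:cluster}, put $F=4T$, and
take $f$ small enough for all the results above. The conditions of Lemma~\ref{lem:det} hold with
probability at least $1-1/(2n)$. If they fail, we stop the algorithm at its time bound.

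Lemma~\ref{lem:cluster} gives estimates with $\Delta\le\Delta_0$. Apply \textsc{Refine}
$\lceil\log_2(1/\eps)\rceil$ times. By Proposition~\ref{prop:refine}, the error stays below $\Delta_0$ and
ends at $\Delta=O(\eps\log(1/\eps))$. Output $H_i=h_i/\|h_i\|_1$. By \eqref{eq:chi},
$\TV(G_i,H_i)\le\|g_i-h_i\|_1/w_i=O(\Delta)$. Finally, output $u_i=\hat w_i/\sum_j\hat w_j$, with
$\hat w_i$ from Proposition~\ref{prop:weights}. The $\hat w_i$ are positive, and normalizing them at most
doubles their total error.
\end{proof}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $\hat S_i$ put mass $1/n$ on each point of the uncorrupted sample that was drawn from $G_i$, and let
$\hat S=\sum_i\hat S_i$. The positive and negative parts of $Y-\hat S$ each have mass at most $\eps$. Put
$D=\dim\cP_T\le(2d)^T$ and $\xi=\alpha\eps^2/D$.

Intersections of $k+1$ threshold sets induce at most $Q=(2(n+1)^D)^{k+1}$ subsets of any $n$ points.
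Apply the Vapnik--Chervonenkis inequality~\cite[Theorem 12.5]{DGL96} to the labeled sample. Except
with probability $8kQe^{-n\xi^2/32}\le1/(2n)$, it gives $|\hat S_i(A)-g_i(A)|\le\xi$ for all $i$ and all
such intersections $A$. Assume that this holds.

If $E_1,\dots,E_k$ are independent standard exponential variables, then
\[
r_i(x)=\Pr\bigl[\,h_i(x)/E_i\ge h_j(x)/E_j\text{ for all }j\,\bigr].
\]
So every posterior $r$ is an average of indicators of intersections of $k-1$ quadratic threshold sets.
Hence $\disc(r\hat S,rM)\le k\xi\le\eps^2/D$. This gives (D3) and the first part of (D2).

The remaining claims follow by truncation. Let $(\sigma,\pi,s)$ be either $(\hat S_i,g_i,T/2)$ or
$(r\hat S,rM,2)$, so that $\disc(\sigma,\pi)\le\eps^2/D$. Let $\Phi$ be the sum of the squares of an
orthonormal basis of $\cP_s$ in $L^2(\pi)$, and let $B=\{\Phi\le D/\eps\}$. Since $\pi[\Phi]\le D$, we have
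$\pi(B^c)\le\eps$, and so $\sigma(B^c)\le2\eps$. If $p\in\cP_s$ and $\|p\|_\pi=1$, then
$p^2\le\Phi\le D/\eps$ on $B$. Therefore
\[
\sigma[p^2\one_B]=\int_0^{D/\eps}\sigma(B\cap\{p^2>y\})\,dy
\le\pi[p^2]+\frac D\eps\cdot\frac{\eps^2}{D}=1+\eps .
\]
In the first case take $S_i=\hat S_i|_B$, which gives (D1). In the second take
$\nu=r\cdot\min(Y,\hat S)|_B$, which completes (D2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Choose coordinates in which $h=uH$ with $H=\cN(0,\Id)$. Let $\nu$ have mass $w$, mean $\mu$ and covariance
$\Id+A$. Testing against the polynomials in \eqref{eq:quad} shows that $|w-u|$, $|\mu|$ and
$\|A+\mu\mu^\top\|_F$ are $O(\gamma)$. So $\|A\|_F=O(\gamma)$, and $g=wG$ with $G=\cN(\mu,\Id+A)$ is a
weighted Gaussian. Diagonalizing $A$ and integrating one coordinate at a time gives
\[
\|G/H\|_H^2=\det(\Id-A^2)^{-1/2}\exp\bigl(\mu^\top(\Id-A)^{-1}\mu\bigr)
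=1+|\mu|^2+\tfrac12\|A\|_F^2+\mu^\top A\mu+O(\gamma^4).
\]
By \eqref{eq:quad}, the projection of $G/H$ onto $\cP_2$ in $L^2(H)$ has squared norm
\[
1+|\mu|^2+\tfrac12\|A+\mu\mu^\top\|_F^2=1+|\mu|^2+\tfrac12\|A\|_F^2+\mu^\top A\mu+O(\gamma^4).
\]
By Pythagoras, the part $e$ of $g/h=(w/u)\,G/H$ orthogonal to $\cP_2$ has $\|e\|_h=O(\gamma^2)$. The
projection $\ell$ of $g/h-1$ onto $\cP_2$ has norm $\|g-h\|_h^*=\gamma$.
\end{proof}

\end{document}
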